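\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper,textwidth=14.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\x}{\bar{x}}
\newcommand{\y}{\bar{y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ve}{\mathcal{V}_\epsilon}
\newcommand{\te}{\mathcal{T}_\epsilon}
\newcommand{\osem}{\Omega_{\ast,\epsilon}^M}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Optimal convergence rates for reaction and diffusion through irregular arrays of thin channels with critical diffusivity}
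\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a semilinear reaction--diffusion equation in two bulk regions joined by channels whose length, width and diffusivity are of order $\e$, with a nonlinear flux condition on the channel walls. For periodic channels, Gahn and Neuss-Radu proved convergence, without a rate, to an interface model with a parabolic cell problem at each point of the interface. We show that this model is valid for every asymptotically equidistributed arrangement of the channels, and we determine its accuracy. If the arrangement is within transport distance $\delta\ge\e$ of the uniform distribution, then, up to the error in the data, the error at time $t$ is $O(\delta/\sqrt t)$ in $L^2$, and the error in a time-weighted energy norm is $O(\sqrt\delta)$. Periodic arrangements have $\delta=O(\e)$. Both powers of $\delta$ are optimal. The estimates hold for Lipschitz geometry, bounded measurable diffusion coefficients in the channels, Lipschitz kinetics and $L^2$ initial values.
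\end{abstract}

\section{Introduction}

The subject of this paper is reactive transport between two bulk regions $\Omega_\e^\pm$ which communicate only through small channels. Each channel is a copy of a reference channel $Z^\ast$ scaled by $\e$, and the diffusivity in the channels has the critical order $\e$. Nonlinear reactions take place in the bulk, in the channels and on their walls. Our aim is to estimate the distance between this microscopic model and its singular limit, without assuming that the channels lie on a lattice.

Problems of this kind describe porous membranes, filters and biological barriers. In such applications $\e$ is a fixed number and the pores are seldom periodic. Before replacing the membrane by an interface, one therefore needs to know how large the resulting error is and how it depends on the positions of the pores.

For periodic channels the limit was identified by Gahn and Neuss-Radu \cite{GN}. The membrane reduces to an interface $\Sigma$, and at every $\x\in\Sigma$ the two bulk concentrations are coupled through a reaction--diffusion problem in $Z^\ast$. Their proof uses compactness. It gives strong two-scale convergence in $L^p$, $p<2$, for the concentration in the channels and on their walls, weak convergence for the gradients, and no rate. The passage to the limit in the nonlinear terms relies on shifts of the solution by lattice vectors.

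Our argument is different. We divide $\Sigma$ into sets of equal measure, one for each channel, and unfold along this partition. The two problems then live in the same space and differ essentially only in the matching condition at the mouths of the channels. This mismatch is controlled by the gradient in a thin strip along $\Sigma$. The main step is a bound for that gradient which holds for the \emph{microscopic} solution, uniformly in $\e$ and with the right dependence on a spectral parameter. It leads to a sharp comparison of the resolvents, and the Laplace transform carries this comparison over to the nonlinear evolution. We use no correctors and no additional regularity of the macroscopic solution.

The critical scaling was treated for a thin heterogeneous layer in \cite{NJ}, and channels with larger diffusivity were studied in \cite{BGN}. Fix, G\"otzmann, Peter and Pietschmann \cite{FGPP} extended \cite{GN} to systems with advection in channels evolving from a periodic reference geometry. These are convergence results without rates. Error estimates for nonlinear problems in thin periodic layers were obtained by means of correctors in \cite{GJN}, for diffusivity of order $\e^{-1}$, and in \cite{MPR}, for convection-dominated fractures. In both cases the limit is an equation on the interface, with no cell variable. Khrabustovskyi \cite{Kh} proved norm-resolvent estimates for the Laplacian in a sieve with non-periodic passages, in a regime where the limit contains no cell dynamics. Resolvent estimates for periodic high-contrast bulk media are given in \cite{CC}. We know of no earlier error estimate for the model of \cite{GN}.

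Several of our tools are borrowed. Duality for non-conforming approximations, and the derivation of nonsmooth-data estimates from resolvent bounds, are classical in finite element theory \cite{Th}; see \cite{MS} for the latter in homogenization. The role of boundary-strip estimates for sharp $L^2$ rates is known from periodic homogenization \cite{Gr,Sh}. The construction of the partition follows the ideas of \cite{La,ST} on uniformly spread sets, and comparing discrete and continuous functions along a transport map is as in \cite{GS}.

Section \ref{S2} contains the microscopic model and our measure of the uniformity of an arrangement. In Section \ref{S3} we introduce the unfolding operator and the macroscopic model, and compare the two linear problems. The nonlinear error estimates and their optimality are proved in Section \ref{S4}.

\subsection{Highlights and original contributions}

The paper strengthens the main theorem of \cite{GN} in the following ways:
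\begin{enumerate}[label=-]
\item Error estimates of order $\delta$ in $L^2$ and $\sqrt\delta$ in the energy norm, where $\delta=O(\e)$ for periodic channels over any Lipschitz domain $\Sigma$, see Theorem \ref{T1} and Proposition \ref{P1};
\item The full order $\delta$ for the gradient in the channels, if the wall kinetics is H\"older continuous in time with exponent above $\frac14$, see Theorem \ref{T1}(iii);
\item Removal of periodicity, and convergence in $L^2$ uniformly in time together with strong convergence of all gradients, for the data considered in \cite{GN}, see Corollary \ref{C1};
\item Matching lower bounds for every reference channel, both for periodic arrangements and for $\delta\gg\e$, see Theorem \ref{T2}.
\end{enumerate}

\section{The microscopic model}\label{S2}

Let $n\ge2$ and $H,T>0$, and let $\Sigma\subset\R^{n-1}$ be a bounded connected Lipschitz domain, identified with $\Sigma\times\{0\}$. We write $x=(\x,x_n)$ and set
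\[
\Omega^+=\Sigma\times(0,H),\quad\Omega^-=\Sigma\times(-H,0),\quad\Omega_\e^\pm=\Omega^\pm\cap\{|x_n|>\e\}.
\]
Let $Y=(0,1)^{n-1}$. The reference channel $Z^\ast\subset Y\times(-1,1)$ is a Lipschitz domain with $\overline{Z^\ast}\subset Y\times[-1,1]$. Its mouths $S_\ast^\pm=\partial Z^\ast\cap\{y_n=\pm1\}$ are closures of Lipschitz domains in these hyperplanes, and its wall is $N=\partial Z^\ast\setminus(S_\ast^+\cup S_\ast^-)$.

An \emph{arrangement} is a finite family of points $(\x_k)_{k\in I_\e}$ such that the cubes $Y_k=\x_k+\e Y$ are disjoint and contained in $\Sigma$. The channel domain is
\[
\osem=\bigcup_{k\in I_\e}\big((\x_k,0)+\e Z^\ast\big),
\]
and $S_{\ast,\e}^\pm$ and $N_\e$ are obtained from $S_\ast^\pm$ and $N$ in the same way. In the $k$-th channel we put $y_\e(x)=(x-(\x_k,0))/\e$. The \emph{periodic arrangement}, which is the one in \cite{GN}, consists of all $\x_k=\e k$, $k\in\mathbb Z^{n-1}$, with $Y_k\subset\Sigma$.

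\subsection{The equations}

The concentration $u_\e=(u_\e^+,u_\e^M,u_\e^-)$ satisfies
\begin{equation}\label{micro}
\begin{aligned}
\partial_tu_\e^\pm-D^\pm\Delta u_\e^\pm&=f^\pm(t,x,u_\e^\pm)&&\text{in }(0,T)\times\Omega_\e^\pm,\\
\tfrac1\e\partial_tu_\e^M-\nabla\cdot\big(\e D^M(y_\e)\nabla u_\e^M\big)&=\tfrac1\e g(t,y_\e,u_\e^M)&&\text{in }(0,T)\times\osem,\\
-\e D^M(y_\e)\nabla u_\e^M\cdot\nu&=h(t,y_\e,u_\e^M)&&\text{on }(0,T)\times N_\e.
\end{aligned}
\end{equation}
The concentration and the normal flux are continuous across $S_{\ast,\e}^\pm$, there is no flux through the rest of $\partial\Omega_\e^\pm$, and $u_\e(0)=u_{\e,i}$.

\subsubsection{Assumptions on the data}
\begin{enumerate}[label=(A\arabic*)]
\item $D^\pm>0$, and $D^M\in L^\infty(Z^\ast)^{n\times n}$ satisfies $D^M(y)\xi\cdot\xi\ge c_0|\xi|^2$ with $c_0>0$. Symmetry is not required.
\item The functions $f^\pm$, $g$, $h$ are continuous on $[0,T]\times\overline{\Omega^\pm}\times\R$, $[0,T]\times\overline{Z^\ast}\times\R$, $[0,T]\times\overline N\times\R$, respectively, and uniformly Lipschitz in the last variable.
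\item $u_{\e,i}$ belongs to $\cL_\e:=L^2(\Omega_\e^+)\times L^2(\osem)\times L^2(\Omega_\e^-)$.
\end{enumerate}

\subsection{Weak solution of the microscopic problem}

We give $\cL_\e$ the inner product $\sum_\pm(u,v)_{\Omega_\e^\pm}+\frac1\e(u,v)_{\osem}$, where $(\cdot,\cdot)_G$ is the product of $L^2(G)$. Let $\cH_\e$ be the space of those $v\in\cL_\e$ whose three components are in $H^1$ and satisfy $v^\pm=v^M$ on $S_{\ast,\e}^\pm$. A weak solution is a function $u_\e\in L^2((0,T),\cH_\e)\cap H^1((0,T),\cH_\e')$ with $u_\e(0)=u_{\e,i}$ such that, for all $\phi\in\cH_\e$,
\begin{multline}\label{weak}
\frac d{dt}(u_\e,\phi)_{\cL_\e}+\sum_\pm D^\pm(\nabla u_\e,\nabla\phi)_{\Omega_\e^\pm}+\e(D^M(y_\e)\nabla u_\e,\nabla\phi)_{\osem}\\
=\sum_\pm(f^\pm(u_\e),\phi)_{\Omega_\e^\pm}+\tfrac1\e(g(u_\e),\phi)_{\osem}-(h(u_\e),\phi)_{N_\e}.
\end{multline}
There is a unique weak solution. As in \cite{GN}, this follows from the linear variational theory and a standard fixed-point argument.

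\subsection{Distribution of the channels}

We fix a limit density $\theta\in(0,1]$ and write $\theta_\e=\e^{n-1}\#I_\e/|\Sigma|$.

\begin{definition}
Let $\e\le\delta\le\frac12\min\{\theta,H\}$. An arrangement is \emph{$\delta$-uniform} if $|\theta_\e-\theta|\le\delta$ and $\Sigma$ has, up to a null set, a measurable partition $(Q_k)_{k\in I_\e}$ with
\[
|Q_k|=\e^{n-1}/\theta_\e,\qquad Q_k\subset B(\x_k,\delta).
\]
\end{definition}

The partition transports the uniform distribution to the points $\x_k$ with displacement at most $\delta$. From now on, $C$ and $c$ denote positive constants which may depend on $\Sigma,H,Z^\ast,T,\theta$ and on the coefficients and kinetics. They do not depend on $\e$, $\delta$ or the arrangement, nor, except in Corollary \ref{C1}, on the initial values.

\begin{proposition}\label{P1}
\begin{enumerate}[label=(\roman*)]
\item For small $\e$ the periodic arrangement is $C\e$-uniform, with $\theta=1$.
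\item If the measures $\nu_\e=\e^{n-1}\sum_k\mathrm{Dirac}_{\x_k}$ converge weakly on $\overline\Sigma$ to $\theta\,d\x$, then for small $\e$ the arrangements are $\delta_\e$-uniform with $\delta_\e\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the measurable marriage theorem \cite{BV}: finitely many measurable sets $G_k$ contain disjoint subsets of prescribed measures $\beta_k$ if and only if $|\bigcup_{k\in J}G_k|\ge\sum_{k\in J}\beta_k$ for every index set $J$. Put $A^r=\{\x\in\Sigma:\dist(\x,A)<r\}$. Then a partition with radius $r$ exists as soon as
\begin{equation}\label{hall}
\e^{n-1}\#J\le\theta_\e\big|\{\x_k:k\in J\}^r\big|\qquad\text{for all nonempty }J\subset I_\e.
\end{equation}

(i) Let $\widehat\Sigma=\bigcup_kY_k$. Almost every point of $\Sigma\setminus\widehat\Sigma$ is within distance $n\e$ of the Lipschitz boundary $\partial\Sigma$, so
\begin{equation}\label{layer}
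\|\varphi\|_{L^1(\Sigma\setminus\widehat\Sigma)}\le C\e\|\varphi\|_{W^{1,1}(\Sigma)}.
\end{equation}
In particular $0\le1-\theta_\e\le C\e$. By the cone property there is a fixed $R>n$ such that the balls $B_k=B(\x_k,R\e)$ cover $\Sigma$ for small $\e$. Set $A_k=B_k\cap\Sigma\supset Y_k$ and $\rho=\e^{n-1}\sum_k|A_k|^{-1}\chi_{A_k}$. Then $\rho\ge c$ on $\Sigma$ and $\int_\Sigma\rho=\theta_\e|\Sigma|$. We claim that
\begin{equation}\label{disc}
\Big|\int_\Sigma(\rho-\theta_\e)\varphi\Big|\le C_1\e\|\nabla\varphi\|_{L^1(\Sigma)}\qquad\text{for }\varphi\in W^{1,1}(\Sigma).
\end{equation}
We may assume $\int_\Sigma\varphi=0$ and extend $\varphi$ so that $\|\varphi\|_{W^{1,1}(\R^{n-1})}\le C\|\nabla\varphi\|_{L^1(\Sigma)}$. By the Poincar\'e inequality in $B_k$, the means of $\varphi$ over $A_k$ and over $Y_k$ differ by at most $C\e^{2-n}\|\nabla\varphi\|_{L^1(B_k)}$. The balls have bounded overlap, so $|\int_\Sigma\rho\varphi-\int_{\widehat\Sigma}\varphi|\le C\e\|\nabla\varphi\|_{L^1(\Sigma)}$. Since $\int_{\widehat\Sigma}\varphi=-\int_{\Sigma\setminus\widehat\Sigma}\varphi$, the claim follows from \eqref{layer}.

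Given $J$, apply \eqref{disc} to $\varphi=(1-\dist(\cdot,A)/s)_+$, where $A=\bigcup_{k\in J}A_k$ and $s>0$. This gives
\[
\e^{n-1}\#J\le\int_A\rho\le\theta_\e|A^s|-\int_{A^s\setminus A}\Big(\theta_\e(1-\varphi)+\rho\varphi-\frac{C_1\e}s\Big).
\]
For $s=C_1\e/\min\{\frac12,c\}$ and small $\e$ the last integrand is nonnegative. Hence \eqref{hall} holds with $r=R\e+s$.

(ii) Clearly $\theta_\e\to\theta$. Fix $r>0$ and suppose that \eqref{hall} fails along a sequence, so that there are finite sets $A_\e$ with $\nu_\e(A_\e)>\theta_\e|A_\e^r|$. A subsequence converges in the Hausdorff distance to a nonempty compact set $A\subset\overline\Sigma$. Weak convergence gives $\limsup\nu_\e(A_\e)\le\theta|A|$, and $A_\e^r\supset A^{r/2}$ for small $\e$. Thus the open set $A^{r/2}\setminus A$ has measure zero and is empty. As $\Sigma$ is connected, $A\supset\Sigma$. But then $A_\e^r=\Sigma$ for small $\e$, which contradicts $\nu_\e(A_\e)\le\theta_\e|\Sigma|$.
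\end{proof}

\section{The unfolding operator and estimates for the linear problems}\label{S3}

In this section the arrangement is $\delta$-uniform and a partition $(Q_k)$ is fixed.

\subsection{The unfolded problem and the macroscopic model}

We work in the spaces
\begin{align*}
\cL&=L^2(\Omega^+)\times L^2(\Sigma\times Z^\ast)\times L^2(\Omega^-),\qquad\cE=\cL\times L^2(\Sigma\times N),\\
\cW&=H^1(\Omega^+)\times L^2(\Sigma,H^1(Z^\ast))\times H^1(\Omega^-),\\
\cH&=\{v\in\cW:v^M(\x,y)=v^\pm(\x,0)\text{ on }\Sigma\times S_\ast^\pm\}.
\end{align*}
Elements of $\cE$ are written $F=(F^0,F^N)$ with $F^0=(F^+,F^M,F^-)$, and $\cL$ is identified with $\cL\times\{0\}$. For $v\in\cW$ let $\nabla v=(\nabla v^+,\nabla_yv^M,\nabla v^-)$ and $\gamma v=(v,v^M|_{\Sigma\times N})\in\cE$. A norm without subscript is the $L^2$ norm on the natural domain. The orthogonal projection $P$ averages the components $F^M$ and $F^N$ in $\x$ over each $Q_k$ and leaves the bulk components unchanged.

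Let $\kappa=1-\e/H$. The map $\Psi_\e(x)=(\x,\pm\e+\kappa x_n)$ takes $\Omega^\pm$ onto $\Omega_\e^\pm$. For $\x\in Q_k$ and $\y\in Y$ put $p(\x,\y)=\x_k+\e\y$.

\begin{definition}
The unfolding operator $\te:\cL_\e\to\cL$ is given by
\[
(\te v)^\pm=v^\pm\circ\Psi_\e,\qquad(\te v)^M(\x,y)=v^M\big(p(\x,\y),\e y_n\big).
\]
\end{definition}

If the cubes $Y_k$ tile $\Sigma$ and $Q_k=Y_k$, the channel component is the operator used in \cite{GN}. In general $\te$ maps $\cL_\e$ bijectively onto $P\cL$, and $\cH_\e$ onto
\[
\Ve=\{v\in\cW:Pv=v,\ v^M(\x,y)=v^\pm(p(\x,\y),0)\text{ on }\Sigma\times S_\ast^\pm\}.
\]
For $F\in\cE$ and $v,\phi\in\cW$ define
\begin{align*}
m_\e(F,\phi)&=\kappa\sum_\pm(F^\pm,\phi^\pm)_{\Omega^\pm}+\theta_\e(F^M,\phi^M)_{\Sigma\times Z^\ast}+\theta_\e(F^N,\phi^M)_{\Sigma\times N},\\
a_\e(v,\phi)&=\sum_\pm D^\pm\beta_\kappa(v^\pm,\phi^\pm)+\theta_\e(D^M\nabla_yv^M,\nabla_y\phi^M)_{\Sigma\times Z^\ast},
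\end{align*}
where $\beta_\kappa(v,\phi)=\kappa(\nabla_{\x}v,\nabla_{\x}\phi)+\kappa^{-1}(\partial_nv,\partial_n\phi)$. The forms $m$ and $a$ are obtained by replacing $(\kappa,\theta_\e)$ with $(1,\theta)$. The kinetics define maps of $\cE$ into itself,
\[
\cF(t,V)=\big(f^+(t,x,V^+),\,g(t,y,V^M),\,f^-(t,x,V^-),\,-h(t,y,V^N)\big),
\]
and $\cF_\e(t,V)$, in which $x$ is replaced by $\Psi_\e(x)$. Both are uniformly Lipschitz in $V$, and $\cF_\e(t,\cdot)$ preserves $P\cE$. Since $|Q_k|=\e^{n-1}/\theta_\e$, a change of variables turns \eqref{weak} into the following equation for $w=\te u_\e$:
\begin{equation}\label{unf}
\frac d{dt}m_\e(w,\phi)+a_\e(w,\phi)=m_\e(\cF_\e(t,\gamma w),\phi)\quad\text{for all }\phi\in\Ve,\qquad w(0)=w_i:=\te u_{\e,i}.
\end{equation}

Given $u_i\in\cL$, the \emph{macroscopic solution} is the unique $u_0\in L^2((0,T),\cH)\cap H^1((0,T),\cH')$ with
\begin{equation}\label{macro}
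\frac d{dt}m(u_0,\phi)+a(u_0,\phi)=m(\cF(t,\gamma u_0),\phi)\quad\text{for all }\phi\in\cH,\qquad u_0(0)=u_i.
\end{equation}
For $\theta=1$ this is the variational problem derived in \cite{GN}. Its strong form is
\begin{align*}
\partial_tu_0^\pm-D^\pm\Delta u_0^\pm&=f^\pm(u_0^\pm)&&\text{in }\Omega^\pm,\\
\partial_tu_0^M-\nabla_y\cdot(D^M\nabla_yu_0^M)&=g(u_0^M)&&\text{in }\Sigma\times Z^\ast,\\
-D^M\nabla_yu_0^M\cdot\nu&=h(u_0^M)&&\text{on }\Sigma\times N,\\
u_0^M&=u_0^\pm|_\Sigma&&\text{on }\Sigma\times S_\ast^\pm,\\
D^\pm\partial_nu_0^\pm&=\theta\int_{S_\ast^\pm}D^M\nabla_yu_0^M\cdot e_n\,d\sigma&&\text{on }\Sigma,
\end{align*}
with no flux through $\partial\Omega^\pm\setminus\Sigma$.

\subsection{Estimates near the interface}

For the rest of this section functions are complex-valued and forms are sesquilinear. For a parameter $\mu\ge1$ we set
\begin{gather*}
\|v\|_\mu^2=\mu^2\|v\|_\cL^2+\|\nabla v\|^2,\qquad|v|_\mu^2=\mu^2\|v\|_\cL^2+\|\nabla_yv^M\|^2,\\
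\|F\|_{-\mu}=\mu^{-1}\|F^0\|+\mu^{-1/2}\|F^N\|,\qquad[v]^2=\frac1\delta\sum_\pm\|\nabla v^\pm\|^2_{L^2(\Omega^\pm\cap\{|x_n|<\delta\})}.
\end{gather*}
Thus $|\cdot|_\mu$ omits the bulk gradients. Constants will not depend on $\mu$. The trace inequality $\mu\|\varphi\|_{L^2(N)}^2\le C(\mu^2\|\varphi\|^2+\|\nabla\varphi\|^2)$ in $Z^\ast$ gives
\begin{equation}\label{trace}
\mu\|v\|_\cL+\mu^{1/2}\|\gamma v\|_\cE\le C|v|_\mu,\qquad|m(F,\phi)|+|m_\e(F,\phi)|\le C\|F\|_{-\mu}|\phi|_\mu.
\end{equation}
As $|\kappa-1|+|\theta_\e-\theta|\le C\delta$, we also have
\begin{equation}\label{pert}
|(m_\e-m)(F,\phi)|\le C\delta\|F\|_{-\mu}|\phi|_\mu,\qquad|(a_\e-a)(v,\phi)|\le C\delta\|\nabla v\|\|\nabla\phi\|.
\end{equation}

Let $\zeta(s)=(1-\mu s)_+$. We lift the bulk components of $\phi\in\cW$ into the channel in two ways:
\begin{align*}
(L_0\phi)^M(\x,y)&=\sum_\pm\zeta(1\mp y_n)\,\phi^\pm(\x,0),\\
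(L_\e\phi)^M(\x,y)&=\sum_\pm\zeta(1\mp y_n)\,\phi^\pm\big(p(\x,\y),\pm\e(1\mp y_n)\big).
\end{align*}
The bulk components of $L_0\phi$ and $L_\e\phi$ are zero, and we write $L=L_0-L_\e$. Note that $\phi\in\cH$ if and only if $(\phi-L_0\phi)^M$ vanishes on the mouths. Likewise, $\phi\in\Ve$ if and only if $P\phi=\phi$ and $(\phi-L_\e\phi)^M$ vanishes on the mouths. Since $PL_\e=L_\e$, it follows that
\begin{equation}\label{maps}
v\in\Ve\ \Rightarrow\ v+Lv\in\cH,\qquad\qquad\phi\in\cH\ \Rightarrow\ P(\phi-L\phi)\in\Ve.
\end{equation}

\begin{lemma}\label{L1}
For all $\phi\in\cW$,
\[
\|L_0\phi\|_\mu\le C\mu^{1/2}\sum_\pm\|\phi^\pm\|_{L^2(\Sigma)},\qquad\|L\phi\|_\mu\le C\mu^{1/2}\delta\,[\phi]\le C(\mu\delta)^{1/2}\|\nabla\phi\|.
\]
\end{lemma}

\begin{proof}
The first bound follows from $\int_0^\infty(\mu^2\zeta^2+|\zeta'|^2)\le2\mu$. For the second we treat the term with $\varphi=\phi^+$. Because the cubes $Y_k$ are disjoint,
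\begin{equation}\label{comp}
\|G\circ p\|^2_{L^2(\Sigma\times Y)}\le\theta_\e^{-1}\|G\|^2_{L^2(\Sigma)}\qquad\text{for }G\in L^2(\Sigma).
\end{equation}
For $\psi\in H^1(\Sigma)$ there is $G$ with $\|G\|\le C\|\nabla\psi\|$ and $|\psi(\x)-\psi(\x')|\le|\x-\x'|(G(\x)+G(\x'))$ for $\x,\x'$ outside a null set \cite{Ha}. One can take a multiple of the maximal function of the gradient of an extension. Since $|p(\x,\y)-\x|\le C\delta$, this and \eqref{comp} give
\begin{equation}\label{haj}
\|\psi\circ p-\psi\|_{L^2(\Sigma\times Y)}\le C\delta\|\nabla\psi\|_{L^2(\Sigma)}.
\end{equation}
Choose $s_0\in(0,\delta)$ with $\|\nabla_{\x}\varphi(\cdot,s_0)\|\le[\phi]$. For $s\in[0,\delta]$, integration in $x_n$ gives $\|\varphi(\cdot,s)-\varphi(\cdot,s_0)\|\le\delta[\phi]$. Passing through the level $s_0$ and using \eqref{comp} and \eqref{haj}, we obtain
\[
\|\varphi(\x,0)-\varphi(p(\x,\y),s)\|_{L^2(\Sigma\times Y)}\le C\delta[\phi]\qquad\text{for all }s\in[0,\delta].
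\]
On the support of $\zeta(1-y_n)$ we have $\e(1-y_n)\le\e\le\delta$. Hence the terms of $\|L\phi\|_\mu^2$ in which $\varphi$ is not differentiated are at most $C\mu\delta^2[\phi]^2$. By \eqref{comp}, the term in which $\nabla_y$ acts on $\varphi$ is at most $C\e\|\nabla\varphi\|^2_{L^2(\Sigma\times(0,\e))}\le C\delta^2[\phi]^2$.
\end{proof}

The next lemma shows that the gradient cannot concentrate near $\Sigma$. Its hypothesis admits, besides a flux in $L^2(\Sigma)$, a small functional on $H^1$. This is what makes it applicable to the microscopic flux, for which we have no $L^2$ bound.

\begin{lemma}\label{L2}
Let $\kappa\in[\frac12,1]$, $v\in H^1(\Omega^+)$ and $\Lambda\ge\|\nabla v\|$. Suppose that for all $\varphi\in H^1(\Omega^+)$
\[
|\beta_\kappa(v,\varphi)|\le\Lambda\big(\mu\|\varphi\|+\mu^{1/2}\|\varphi\|_{L^2(\Sigma)}+(\mu\delta)^{1/2}\|\nabla\varphi\|\big).
\]
Then $\|\nabla v\|^2_{L^2(\Sigma\times(0,\delta))}\le C\mu\delta\Lambda^2$. The same holds in $\Omega^-$.
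\end{lemma}

\begin{proof}
We may assume $\mu\delta\le1$, since otherwise there is nothing to prove. By the Hahn--Banach theorem,
\[
\beta_\kappa(v,\varphi)=(F,\varphi)+(q,\varphi)_\Sigma+(G,\nabla\varphi)
\]
with $\|F\|\le\mu\Lambda$, $\|q\|\le\mu^{1/2}\Lambda$ and $\|G\|\le(\mu\delta)^{1/2}\Lambda$. Let $v_2\in H^1(\Omega^+)$ solve $\mu^2(v_2,\varphi)+\beta_\kappa(v_2,\varphi)=(G,\nabla\varphi)$. Then $\mu\|v_2\|+\|\nabla v_2\|\le C(\mu\delta)^{1/2}\Lambda$, so $v_2$ satisfies the claimed bound. The remainder $v_1=v-v_2$ solves
\[
\beta_\kappa(v_1,\varphi)=(\widetilde F,\varphi)+(q,\varphi)_\Sigma,\qquad\widetilde F=F+\mu^2v_2,
\]
where $\|\widetilde F\|\le C\mu\Lambda$ and $\|\nabla v_1\|\le C\Lambda$.

Expand $v_1,\widetilde F,q$ in an orthonormal basis of Neumann eigenfunctions of $-\Delta$ on $\Sigma$, with eigenvalues $\sigma_j^2$ and coefficients $\psi_j(x_n),F_j(x_n),q_j$. Then $\kappa\sigma_j^2\psi_j-\kappa^{-1}\psi_j''=F_j$ on $(0,H)$. With $X_j^2=\sigma_j^2\|\psi_j\|^2+\|\psi_j'\|^2$ this gives $\|\psi_j''\|\le C(\sigma_jX_j+\|F_j\|)$. Apply the inequality
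\begin{equation}\label{agmon}
\|\psi\|_\infty^2\le C(\tau\|\psi\|^2+\tau^{-1}\|\psi'\|^2),\qquad\psi\in H^1(0,H),\ \tau\ge1,
\end{equation}
to $\sigma_j\psi_j$ and to $\psi_j'$, with $\tau=\max\{\mu,\sigma_j\}$. We find
\[
\sigma_j^2\|\psi_j\|_\infty^2+\|\psi_j'\|_\infty^2\le C\big(\tau X_j^2+\mu^{-1}\|F_j\|^2\big).
\]
If $\sigma_j>\mu$, we test the equation for $\psi_j$ with $\psi_j$ and use \eqref{agmon}:
\[
X_j^2\le C\big(\|F_j\|\|\psi_j\|+|q_j||\psi_j(0)|\big)\le C\big(\sigma_j^{-1}\|F_j\|+\sigma_j^{-1/2}|q_j|\big)X_j.
\]
So in every case $\tau X_j^2\le\mu X_j^2+C(\mu^{-1}\|F_j\|^2+|q_j|^2)$. Summing over $j$, we get for almost every $s\in(0,H)$
\[
\|\nabla v_1(\cdot,s)\|^2_{L^2(\Sigma)}\le C\big(\mu\|\nabla v_1\|^2+\mu^{-1}\|\widetilde F\|^2+\|q\|^2\big)\le C\mu\Lambda^2.
\]
It remains to integrate over $s\in(0,\delta)$.
\end{proof}

\subsection{Comparison of the resolvents}

By (A1), the values $a(v,v)$ and $a_\e(v,v)$ lie in a fixed sector $|\arg z|\le\omega_0<\frac\pi2$. Fix $\omega\in(\frac\pi2,\pi-\omega_0)$ and let $\cS=\{\lambda:|\lambda|\ge1,\ |\arg\lambda|\le\omega\}$. For $\lambda\in\cS$ we take $\mu=|\lambda|^{1/2}$. The forms $b=\lambda m+a$ and $b_\e=\lambda m_\e+a_\e$ on $\cW$ then satisfy
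\[
|b(v,v)|\ge c\|v\|_\mu^2,\qquad|b_\e(v,v)|\ge c\|v\|_\mu^2.
\]
By the Lax--Milgram lemma we can define $R(\lambda)F\in\cH$ for $F\in\cE$, and $R_\e(\lambda)F\in\Ve$ for $F\in P\cE$, by
\[
b(R(\lambda)F,\phi)=m(F,\phi)\quad(\phi\in\cH),\qquad b_\e(R_\e(\lambda)F,\phi)=m_\e(F,\phi)\quad(\phi\in\Ve).
\]
Both operators are holomorphic in $\lambda$, and
\begin{equation}\label{res0}
\|R(\lambda)F\|_\mu\le C\|F\|_{-\mu},\qquad\|R_\e(\lambda)F\|_\mu\le C\|F\|_{-\mu}.
\end{equation}

\begin{proposition}\label{P2}
Let $\lambda\in\cS$, $F\in P\cE$, $w=R_\e(\lambda)F$ and $u=R(\lambda)F$. Then
\begin{equation}\label{res}
|w-u|_\mu\le C\mu\delta\,\Lambda,\qquad\|w-u\|_\mu\le C(\mu\delta)^{1/2}\Lambda,
\end{equation}
where $\Lambda=\|\nabla w\|+\|F-\lambda w\|_{-\mu}$. Moreover $\Lambda\le C\|F\|_{-\mu}$, and $\Lambda\le C\mu^{-2}\|\nabla F\|$ if $F\in\Ve$.
\end{proposition}

\begin{proof}
Put $U=F-\lambda w\in P\cE$, so that $a_\e(w,\phi)=m_\e(U,\phi)$ for $\phi\in\Ve$.

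\emph{Step 1: the size of $\Lambda$.} The first bound follows from \eqref{res0}. If $F\in\Ve$, then $U\in\Ve$ and $b_\e(U,\phi)=a_\e(F,\phi)$ for $\phi\in\Ve$. Hence $\|U\|_\mu\le C\|\nabla F\|$. Since $\lambda w=F-U$, the second bound follows.

\emph{Step 2: the gradient of $w$ near $\Sigma$.} Let $\varphi\in H^1(\Omega^+)$ and $\phi=(\varphi,0,0)$. Testing with $\phi+L_\e\phi\in\Ve$ gives
\[
D^+\beta_\kappa(w^+,\varphi)=\kappa(U^+,\varphi)+m_\e(U,L_\e\phi)-a_\e(w,L_\e\phi).
\]
The right-hand side is bounded by $C\Lambda(\mu\|\varphi\|+\|L_\e\phi\|_\mu)$. By Lemma \ref{L1} and $L_\e=L_0-L$, Lemma \ref{L2} applies to $w^+$ with $C\Lambda$ in place of $\Lambda$. The same is true of $w^-$. Therefore
\begin{equation}\label{Lw}
[w]\le C\mu^{1/2}\Lambda,\qquad\|Lw\|_\mu\le C\min\{\mu\delta,(\mu\delta)^{1/2}\}\Lambda.
\end{equation}

\emph{Step 3: the error equation.} Let $\phi\in\cH$. By \eqref{maps} we may test the equation for $w$ with $P(\phi-L\phi)$. Since $Pw=w$, $PU=U$ and $D^M$ does not depend on $\x$, the projection can be dropped:
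\[
a_\e(w,\phi-L\phi)=m_\e(U,\phi-L\phi).
\]
On the other hand, $b(w-u,\phi)=a(w,\phi)-m(U,\phi)$. With \eqref{trace} and \eqref{pert} we conclude that $z:=w+Lw-u$, which belongs to $\cH$, satisfies
\begin{equation}\label{err}
|b(z,\phi)|\le C\Lambda\big(\delta\|\phi\|_\mu+\|L\phi\|_\mu\big)+C\|Lw\|_\mu\|\phi\|_\mu\qquad\text{for all }\phi\in\cH.
\end{equation}
Taking $\phi=z$ and using Lemma \ref{L1} and \eqref{Lw} gives $\|z\|_\mu\le C(\mu\delta)^{1/2}\Lambda$. This proves the second estimate in \eqref{res}.

\emph{Step 4: duality.} Choose a linear functional $l$ on $\cW$ with $|l(\phi)|\le|\phi|_\mu$ and $l(z)=|z|_\mu$. Let $v\in\cH$ solve $b(\phi,v)=l(\phi)$ for all $\phi\in\cH$. Then $\|v\|_\mu\le C$. For $\phi=(\varphi,0,0)$ we test with $\phi+L_0\phi\in\cH$:
\[
D^+\beta_1(\varphi,v^+)=l(\phi+L_0\phi)-\lambda m(\phi+L_0\phi,v)-a(L_0\phi,v).
\]
Because $|\cdot|_\mu$ contains no bulk gradient, the right-hand side is bounded by $C(\mu\|\varphi\|+\mu^{1/2}\|\varphi\|_{L^2(\Sigma)})$. Lemma \ref{L2}, applied on both sides of $\Sigma$, yields $[v]\le C\mu^{1/2}$. So $\|Lv\|_\mu\le C\mu\delta$ by Lemma \ref{L1}. Now \eqref{err} with $\phi=v$ gives $|z|_\mu=|b(z,v)|\le C\mu\delta\Lambda$. Together with \eqref{Lw}, this is the first estimate in \eqref{res}.
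\end{proof}

\subsection{The linear evolution problems}

For $t>0$ let
\[
S(t)=\frac1{2\pi i}\int_{\partial\cS}e^{\lambda t}R(\lambda)\,d\lambda,\qquad S_\e(t)=\frac1{2\pi i}\int_{\partial\cS}e^{\lambda t}R_\e(\lambda)\,d\lambda,
\]
with the contour oriented upwards, and let $K(t)=S_\e(t)-S(t)$ on $P\cE$. The operators $S$ and $S_\e$ are the analytic semigroups of the two forms on $\cH'$ and $\Ve'$, applied to the functionals $m(F,\cdot)$ and $m_\e(F,\cdot)$. Their Laplace transforms are $R$ and $R_\e$; see \cite[Sections 2.6 and 3.7]{ABHN}. Consequently the solution of \eqref{macro} with a given source $\Phi\in L^2((0,T),\cE)$ in place of $\cF$ is
\[
S(t)u_i+(S*\Phi)(t),\qquad(S*\Phi)(t)=\int_0^tS(t-s)\Phi(s)\,ds,
\]
and likewise for \eqref{unf}. The energy identity shows that $z\mapsto S(\cdot)z$ and $z\mapsto S_\e(\cdot)z$ are bounded, uniformly in $\e$, from $\cL$ and $P\cL$ to $C([0,T],\cL)\cap L^2((0,T),\cW)$.

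\begin{lemma}\label{L3}
Let $0<t\le T$, and assume $PF=F$ wherever $S_\e$ or $K$ occurs.
\begin{enumerate}[label=(\roman*)]
\item The following bounds hold up to a factor $C$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|cccc}
v&F&\|v\|_\cL&\|\gamma v\|_\cE&\|\nabla_yv^M\|&\|v\|_\cW\\\hline
S(t)F,\ S_\e(t)F&F\in\cL,\ \|F\|_\cL\le1&1&t^{-1/4}&t^{-1/2}&t^{-1/2}\\
S(t)F,\ S_\e(t)F&\|F\|_\cE\le1&t^{-1/4}&t^{-1/2}&t^{-3/4}&t^{-3/4}\\
K(t)F&F\in\Ve,\ \|\nabla F\|\le1&\delta&\delta t^{-1/4}&\delta t^{-1/2}&\delta^{1/2}t^{-1/4}\\
K(t)F&F\in\cL,\ \|F\|_\cL\le1&\delta t^{-1/2}&\delta t^{-3/4}&\delta t^{-1}&\delta^{1/2}t^{-3/4}\\
K(t)F&\|F\|_\cE\le1&\delta t^{-3/4}&\delta t^{-1}&\delta t^{-5/4}&\delta^{1/2}t^{-1}
\end{array}
\]
The derivative $S_\e'(t)$ satisfies the first two rows with an extra factor $t^{-1}$. Also,
\[
\Big\|\nabla_y\Big(\int_0^tK(s)F\,ds\Big)^M\Big\|\le C\delta t^{-1/4}\|F\|_\cE.
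\]
\item For $\Phi\in L^2((0,T),P\cE)$,
\[
\|\gamma(K*\Phi)\|_{L^2((0,T),\cE)}\le C\delta\|\Phi\|,\qquad\|K*\Phi\|_{L^2((0,T),\cW)}\le C\delta^{1/2}\|\Phi\|.
\]
If $\Phi^N=0$, then also $\|\nabla_y(K*\Phi)^M\|_{L^2((0,T)\times\Sigma\times Z^\ast)}\le C\delta\|\Phi\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose a holomorphic function on $\cS$ is bounded by $|\lambda|^{-\alpha}$, with $\alpha\in\R$. Moving the contour to the boundary of $\cS\cap\{|\lambda|\ge(1+T)/t\}$ shows that its inverse transform is bounded by $Ct^{\alpha-1}$. In the last three rows Proposition \ref{P2} gives $\Lambda\le C\mu^{-j}$ with $j=2,1,\frac12$. By \eqref{trace} and \eqref{res}, the four norms of $(R_\e-R)(\lambda)F$ are then bounded by $C$ times
\begin{equation}\label{symbols}
\delta\mu^{-j},\qquad\delta\mu^{1/2-j},\qquad\delta\mu^{1-j},\qquad\delta^{1/2}\mu^{1/2-j}.
\end{equation}
As $\mu=|\lambda|^{1/2}$, these rows follow. The first two rows follow from \eqref{res0} in the same way. Differentiation and integration in $t$ multiply the transform by $\lambda$ and $\lambda^{-1}$, respectively.

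(ii) Extend $\Phi$ by zero and apply Plancherel's theorem on the line $\operatorname{Re}\lambda=1$. For $j=\frac12$, the second and fourth expressions in \eqref{symbols} equal $\delta$ and $\delta^{1/2}$. For $j=1$, the third equals $\delta$.
\end{proof}

\section{Error estimates for the macroscopic model}\label{S4}

We measure the size of the data and the error in the data by
\begin{align*}
B&=1+\|\te u_{\e,i}\|_\cL,\\
d&=\|\te u_{\e,i}-u_i\|_\cL+\sum_\pm\big\|f^\pm(t,\Psi_\e(x),u_0^\pm)-f^\pm(t,x,u_0^\pm)\big\|_{L^2((0,T)\times\Omega^\pm)}.
\end{align*}
The sum vanishes if $f^\pm$ does not depend on $x_n$.

\begin{theorem}\label{T1}
Assume (A1)--(A3), let the arrangement be $\delta$-uniform, and let $u_i\in\cL$. Then the error $e=\te u_\e-u_0$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For all $t\in(0,T]$,
\[
\|e(t)\|_\cL\le C\Big(\frac{B\delta}{\sqrt t}+d\Big),\qquad\|t^{1/2}e\|_{L^2((0,T),\cW)}\le C\big(B\sqrt\delta+d\big).
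\]
\item For every $z\in\cH$, with $B_z=B+\|\nabla z\|$ and $d_z=d+\|u_i-z\|_\cL$,
\[
\|e\|_{C([0,T],\cL)}\le C(B_z\delta+d_z),\qquad\|e\|_{L^2((0,T),\cW)}\le C\big(B_z\sqrt\delta+d_z\big).
\]
In particular, one may take $z=u_i$ if $u_i\in\cH$.
\item If $|h(t,y,\xi)-h(s,y,\xi)|\le C(1+|\xi|)|t-s|^\alpha$ for some $\alpha>\frac14$, then
\[
\|t\,\nabla_ye^M\|_{L^2((0,T)\times\Sigma\times Z^\ast)}\le C(B\delta+d).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We write $O_2(X)$ for any nonnegative function of $t$ whose $L^2(0,T)$ norm is at most $CX$. Convolution with $t^{-\sigma}$, $\sigma<1$, preserves this class. Convolution with $t^{-1/4}$ turns it into a function bounded by $CX$. We also use $t^{-\sigma}*t^{-\sigma'}=Ct^{1-\sigma-\sigma'}$ for $\sigma,\sigma'<1$.

\emph{Step 1: an a priori bound.} Let $w=\te u_\e$ and $\Phi(t)=\cF_\e(t,\gamma w(t))\in P\cE$. Then $w=S_\e w_i+S_\e*\Phi$, so Lemma \ref{L3} gives
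\[
\|\gamma w(t)\|_\cE\le CBt^{-1/4}+C\int_0^t(t-s)^{-1/2}\|\gamma w(s)\|_\cE\,ds.
\]
Inserting this inequality into itself produces a bounded kernel, and Gronwall's lemma yields
\begin{equation}\label{apriori}
\|\gamma w(t)\|_\cE+\|\Phi(t)\|_\cE\le CBt^{-1/4}.
\end{equation}
We split $e=e_1+e_2$, where
\[
e_1=Kw_i+K*\Phi,\qquad e_2=S(w_i-u_i)+S*\Xi,\qquad\Xi=\Phi-\cF(\cdot,\gamma u_0).
\]

\emph{Step 2: the term $e_1$.} By \eqref{apriori} and Lemma \ref{L3},
\begin{equation}\label{KPhi}
\|K*\Phi\|_\cL\le CB\delta,\qquad\|\gamma(K*\Phi)\|_\cE=O_2(B\delta),\qquad\|K*\Phi\|_\cW=O_2(B\delta^{1/2}).
\end{equation}
Adding the fourth row of the table, we obtain
\begin{equation}\label{e1}
\begin{gathered}
\|e_1\|_\cL\le CB\delta t^{-1/2},\qquad\|\gamma e_1\|_\cE\le CB\delta t^{-3/4}+O_2(B\delta),\\
\|e_1\|_\cW\le CB\delta^{1/2}t^{-3/4}+O_2(B\delta^{1/2}).
\end{gathered}
\end{equation}

\emph{Step 3: the term $e_2$.} Put $X=B\delta+d$. The Lipschitz continuity of $\cF_\e$ and the definition of $d$ give
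\[
\|\Xi\|_\cE\le C\|\gamma e\|_\cE+O_2(d)\le CB\delta t^{-3/4}+O_2(X)+C\|\gamma e_2\|_\cE.
\]
Since $t^{-1/2}*t^{-3/4}=Ct^{-1/4}$ is square integrable, the function $\eta=\|\gamma e_2\|_\cE\in L^2(0,T)$ satisfies $\eta\le O_2(X)+Ct^{-1/2}*\eta$. Multiply by $\exp(-\tau t)$, with $\tau$ so large that $C\|t^{-1/2}\exp(-\tau t)\|_{L^1}\le\frac12$. Young's inequality then gives $\eta=O_2(X)$. Hence $\|\Xi\|_\cE\le CB\delta t^{-3/4}+O_2(X)$. The second row of the table and the energy estimate for $S(w_i-u_i)$ now show that
\begin{equation}\label{e2}
\|e_2\|_\cL\le CX,\qquad\|e_2\|_\cW\le CB\delta t^{-1/2}+O_2(X).
\end{equation}
Part (i) follows from \eqref{e1} and \eqref{e2}.

\emph{Step 4: proof of (ii).} Let $z_\e=P(z-Lz)\in\Ve$, where $L$ is formed with $\mu=1/\delta$. Lemma \ref{L1} gives $\|Lz\|_\mu\le C\|\nabla z\|$. With $X_z=B_z\delta+d_z$ we therefore have
\[
\|\nabla z_\e\|\le C\|\nabla z\|,\qquad\|w_i-z_\e\|_\cL=\|P(w_i-z+Lz)\|_\cL\le CX_z.
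\]
Apply the third row of the table to $Kz_\e$ and the energy estimates to $K(w_i-z_\e)$. Together with \eqref{KPhi}, this replaces \eqref{e1} by
\[
\|e_1\|_\cL\le CX_z,\qquad\|\gamma e_1\|_\cE=O_2(X_z),\qquad\|e_1\|_\cW=O_2(B_z\delta^{1/2}+d_z).
\]
Step 3 can now be repeated without the term $t^{-3/4}$. It gives $\|e_2\|_\cL\le CX_z$ and $\|e_2\|_\cW=O_2(X_z)$.

\emph{Step 5: proof of (iii).} We may assume $\frac14<\alpha<\frac12$. By the bounds for $S_\e$ and $S_\e'$, the difference $S_\e(t)-S_\e(s)$, $s<t$, obeys the bounds for $S_\e(s)$ with an extra factor $((t-s)/s)^\alpha$. Using $w=S_\e w_i+S_\e*\Phi$ and \eqref{apriori}, we get
\begin{align*}
\|\gamma(w(t)-w(s))\|_\cE&\le CB(t-s)^\alpha\Big(s^{-\frac14-\alpha}+\int_0^s(s-r)^{-\frac12-\alpha}r^{-\frac14}\,dr\Big)+CB(t-s)^{\frac12}s^{-\frac14}\\
&\le CB(t-s)^\alpha s^{-\frac14-\alpha}.
\end{align*}
By the assumption on $h$, the wall source $G=(0,\Phi^N)$ satisfies the same estimate. We write
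\[
(K*G)(t)=\int_0^tK(t-s)\big(G(s)-G(t)\big)\,ds+\int_0^tK(s)G(t)\,ds.
\]
Lemma \ref{L3}(i) then gives
\[
\|\nabla_y(K*G)^M(t)\|\le CB\delta\Big(\int_0^t(t-s)^{\alpha-\frac54}s^{-\frac14-\alpha}\,ds+t^{-\frac12}\Big)\le CB\delta t^{-\frac12}.
\]
Lemma \ref{L3}(ii) applies to $\Phi-G$, and the fourth row of the table to $Kw_i$. So $\|\nabla_ye_1^M\|\le CB\delta t^{-1}+O_2(B\delta)$, and (iii) follows from \eqref{e2}.
\end{proof}

We now specialize to the initial values considered in \cite{GN}.

\begin{corollary}\label{C1}
Assume (A1) and (A2). Let $u_i^\pm\in L^2(\Omega^\pm)$ and $u_i^M\in L^2(\Sigma,C(\overline{Z^\ast}))$, and set $u_{\e,i}^\pm=u_i^\pm|_{\Omega_\e^\pm}$ and $u_{\e,i}^M(x)=u_i^M(\x,y_\e(x))$.
\begin{enumerate}[label=(\roman*)]
\item If the arrangements are periodic, or more generally satisfy the hypothesis of Proposition \ref{P1}(ii), then
\[
\te u_\e\to u_0\quad\text{strongly in }C([0,T],\cL)\cap L^2((0,T),\cW).
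\]
\item Suppose in addition that $\partial_nu_i^\pm\in L^2(\Omega^\pm)$, that $u_i^M$ is Lipschitz in $\x$ uniformly in $y$, and that $|f^\pm(t,x,\xi)-f^\pm(t,x',\xi)|\le C(1+|\xi|)|x-x'|$. Then $d\le C\delta$. For the periodic arrangement and small $\e$,
\[
\sum_\pm\|u_\e^\pm(t)-u_0^\pm(t)\|_{L^2(\Omega_\e^\pm)}+\|(\te u_\e)^M(t)-u_0^M(t)\|_{L^2(\Sigma\times Z^\ast)}\le\frac{C\e}{\sqrt t}.
\]
The factor $t^{-1/2}$ can be omitted if $u_i\in\cH$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $w_i^\pm=u_i^\pm\circ\Psi_\e$ and $w_i^M(\x,y)=u_i^M(p(\x,\y),y)$. By \eqref{comp}, the map $u_i\mapsto w_i\in\cL$ is bounded, uniformly in $\e$, on the stated space of initial values. For uniformly continuous $u_i$ we have $w_i\to u_i$, because $|\Psi_\e(x)-x|\le\e$ and $|p-\x|\le C\delta$. By density, $w_i\to u_i$ in general. The second part of $d$ tends to zero by dominated convergence. Theorem \ref{T1}(ii) thus bounds the upper limit of the error by $C\|u_i-z\|_\cL$ for every $z\in\cH$. Since $\cH$ is dense in $\cL$, (i) follows.

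For (ii), integration in $x_n$ gives $\|v\circ\Psi_\e-v\|\le\e\|\partial_nv\|$ on $\Omega^\pm$. With the Lipschitz conditions this yields $d\le C\delta$. It also shows that
\[
\|u_\e^\pm(t)-u_0^\pm(t)\|_{L^2(\Omega_\e^\pm)}\le\|e(t)\|_\cL+\e\|\nabla u_0(t)\|.
\]
The bound \eqref{apriori} holds for $u_0$ as well, so $\|S*\cF(\cdot,\gamma u_0)\|_\cW\le C$ and $\|\nabla u_0(t)\|\le Ct^{-1/2}$. If $u_i\in\cH$, Step 1 of the proof of Proposition \ref{P2}, with $R$ in place of $R_\e$, gives $\|\nabla R(\lambda)u_i\|\le C|\lambda|^{-1}$. Hence $\|\nabla u_0(t)\|\le C$. Now apply Theorem \ref{T1} and Proposition \ref{P1}(i).
\end{proof}

It remains to show that the powers of $\delta$ in Theorem \ref{T1}(i) and (ii) cannot be raised. Let $\Sigma=(0,1)^{n-1}$ and $1/\ell\in\mathbb N$. We consider two arrangements:
\begin{enumerate}[label=(\alph*)]
\item the periodic arrangement, with $\ell=\e$ and $\theta=1$;
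\item for $\ell=2j\e$ with $j\in\mathbb N$, the striped arrangement of those lattice cubes which lie in the first half of one of the slabs $\{r\ell<x_1<(r+1)\ell\}$, $r\in\mathbb N_0$, with $\theta=\frac12$.
\end{enumerate}
In both cases $\theta_\e=\theta$, and the arrangement is $n\ell$-uniform for small $\ell$. One can take $Q_k=Y_k$ in (a) and $Q_k=Y_k\cup(Y_k+j\e e_1)$ in (b).

\begin{theorem}\label{T2}
Let $Z^\ast$ be any reference channel. Take $D^\pm=1$, $D^M=\mathrm{Id}$, $f^\pm(\xi)=1-\xi$, $g(\xi)=-\xi$ and $h=0$. In each of the cases (a) and (b) there is $u_i\in\cH$, independent of $\e$ and $\ell$, with $u_i\in\Ve$, such that the choice $u_{\e,i}=\te^{-1}u_i$ gives $d=0$ and, for small $\ell$,
\[
\|e(t)\|_\cL\ge c\,(1-\exp(-t))\,\ell,\qquad\|e(t)\|_\cW\ge c\,(1-\exp(-t))\sqrt\ell\qquad(0<t\le T).
\]
\end{theorem}

\begin{proof}
Let $F=(1,0,1)\in\cL$ and $\lambda=1$, so that $b=m+a$ and $b_\e=m_\e+a_\e$ are symmetric. Put $u_i=R(1)F$. Averaging in $\x$ over $\Sigma$ preserves the equation for $u_i$, so by uniqueness $u_i$ does not depend on $\x$. Hence $u_i\in\Ve$, $d=0$, and $u_0\equiv u_i$.

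Let $v=R_\e(1)F-u_i\in\Ve$, and let $A_\e\ge1$ be the self-adjoint operator of $b_\e$ in $(P\cL,m_\e)$. Then $e(t)=(1-\exp(-tA_\e))v$. By the spectral theorem it suffices to prove
\[
\|v\|_\cL\ge c\ell,\qquad\|v\|_\cW\ge c\sqrt\ell.
\]
Because $\theta_\e=\theta$, the estimates \eqref{pert} hold with $\e$ in place of $\delta$.

Set $q^\pm=\int_{\Omega^\pm}(1-u_i^\pm)$. We have $m(u_i,u_i)\le b(u_i,u_i)=m(F,u_i)$, and $F\ne u_i$ since $F\notin\cH$. Therefore
\[
q^++q^-=m(F,F)-m(F,u_i)\ge m(F-u_i,F-u_i)>0.
\]
We may suppose $q^+>0$, the other case being analogous. The function $u_i^+$ depends only on $x_n$ and solves $u-u''=1$ with $u'(H)=0$, so $\partial_nu_i^+|_\Sigma=q^+$. If $\varphi\in H^1(\Omega^+)$ vanishes on the mouths $\x_k+\e S_\ast^+$, regarded as subsets of $\Sigma$, then $\phi=(\varphi,0,0)\in\Ve$ and
\[
b_\e(v,\phi)=m_\e(F,\phi)-b_\e(u_i,\phi)=q^+\int_\Sigma\varphi+O(\e)\|\varphi\|_{H^1}.
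\]
Choose $\varphi=\psi(x_1/\ell)(1-x_n/\ell)_+$, where $\psi$ is a fixed smooth $1$-periodic function with mean $1$. In case (a) we take $\psi$ supported close to the integers, and in case (b) in the second half of the period. Then $\varphi$ vanishes on the mouths, $\int_\Sigma\varphi=1$ and $\|\varphi\|_{H^1}\le C\ell^{-1/2}$. Since $\e\le\ell$, we obtain $\|v\|_\cW\ge c\sqrt\ell$ for small $\ell$.

Next, the symmetry of $b_\e$ gives
\[
b_\e(v,v)=m_\e(F,v)+b_\e(u_i,u_i)-m_\e(F,u_i)=m_\e(F,v)+O(\e).
\]
Hence $\|v\|_\cL\ge c\ell-C\e$. Finally, testing both stationary equations with $\mathbf 1=(1,1,1)\in\cH\cap\Ve$ gives
\[
m_\e(v,\mathbf 1)=(m_\e-m)(F-u_i,\mathbf 1)=-\frac\e H(q^++q^-),
\]
so that $\|v\|_\cL\ge c\e$. The last two lower bounds together imply $\|v\|_\cL\ge c\ell$.
\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item Corollary \ref{C1}(i) contains the convergence statements of \cite{GN}. Indeed, the argument used for $w_i$ shows that the unfolding of an admissible oscillating test function converges strongly. Since $\theta_\e\to1$ in the periodic case, $u_\e^M$, $\e\nabla u_\e^M$ and $u_\e^M|_{N_\e}$ all converge strongly in the two-scale sense in $L^2$.
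\item The last step of the proof of Theorem \ref{T2} uses the volume which the membrane removes from the bulk, but the lower bound does not depend on this effect. If the bulk regions are translated instead of shortened, as in \cite{GJN}, then $\kappa=1$. The $O(\e)$ terms vanish, and $\|v\|_\cL\ge c\ell$ follows from $b(v,v)=m(F,v)$.
\item Theorem \ref{T1} holds with the same proof for finitely many species coupled through globally Lipschitz kinetics, since the estimates of Section \ref{S3} apply to each species separately.
\item We do not claim that the time weights in Theorem \ref{T1} are optimal. Advection and evolving channels, as in \cite{FGPP}, are not covered.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}
\bibitem{ABHN} W. Arendt, C. Batty, M. Hieber and F. Neubrander. \emph{Vector-valued Laplace Transforms and Cauchy Problems}. 2nd ed., Birkh\"auser, 2011.
\bibitem{BGN} A. Bhattacharya, M. Gahn and M. Neuss-Radu. Effective transmission conditions for reaction-diffusion processes in domains separated by thin channels. arXiv:2003.11946.
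\bibitem{BV} B. Bollob\'as and N. Th. Varopoulos. Representation of systems of measurable sets. \emph{Math. Proc. Cambridge Philos. Soc.} 78 (1975), 323--325.
\bibitem{CC} K. Cherednichenko and S. Cooper. Resolvent estimates for high-contrast elliptic problems with periodic coefficients. \emph{Arch. Ration. Mech. Anal.} 219 (2016), 1061--1086.
\bibitem{FGPP} L. M. Fix, G. G\"otzmann, M. A. Peter and J.-F. Pietschmann. Effective transmission through an interface with evolving microstructure. arXiv:2512.11489.
\bibitem{GJN} M. Gahn, W. J\"ager and M. Neuss-Radu. Correctors and error estimates for reaction-diffusion processes through thin heterogeneous layers in case of homogenized equations with interface diffusion. \emph{J. Comput. Appl. Math.} 383 (2021), 113126.
\bibitem{GN} M. Gahn and M. Neuss-Radu. Singular limit for reactive diffusive transport through an array of thin channels in case of critical diffusivity. \emph{Multiscale Model. Simul.} 19 (2021), 1573--1600; arXiv:2003.13310.
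\bibitem{GS} N. Garc\'ia Trillos and D. Slep\v cev. Continuum limit of total variation on point clouds. \emph{Arch. Ration. Mech. Anal.} 220 (2016), 193--241.
\bibitem{Gr} G. Griso. Interior error estimate for periodic homogenization. \emph{Anal. Appl.} 4 (2006), 61--79.
\bibitem{Ha} P. Haj\l asz. Sobolev spaces on an arbitrary metric space. \emph{Potential Anal.} 5 (1996), 403--415.
\bibitem{Kh} A. Khrabustovskyi. The Neumann sieve problem revisited. arXiv:2402.16451.
\bibitem{La} M. Laczkovich. Uniformly spread discrete sets in $\R^d$. \emph{J. London Math. Soc.} 46 (1992), 39--57.
\bibitem{MPR} T. Mel'nyk, S. Pop and C. Rohde. Multiscale hyperbolic-parabolic models for nonlinear reactive transport in heterogeneously fractured porous media. arXiv:2602.16439.
\bibitem{MS} Yu. M. Meshkova and T. A. Suslina. Homogenization of initial boundary value problems for parabolic systems with periodic coefficients. \emph{Appl. Anal.} 95 (2016), 1736--1775.
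\bibitem{NJ} M. Neuss-Radu and W. J\"ager. Effective transmission conditions for reaction-diffusion processes in domains separated by an interface. \emph{SIAM J. Math. Anal.} 39 (2007), 687--720.
\bibitem{Sh} Z. Shen. Boundary estimates in elliptic homogenization. \emph{Anal. PDE} 10 (2017), 653--694.
\bibitem{ST} M. Sodin and B. Tsirelson. Uniformly spread measures and vector fields. \emph{J. Math. Sci. (N.Y.)} 165 (2010), 491--497.
\bibitem{Th} V. Thom\'ee. \emph{Galerkin Finite Element Methods for Parabolic Problems}. 2nd ed., Springer, 2006.
\end{thebibliography}

\end{document}
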